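\documentclass[reqno,oneside]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem*{Cor}{Corollary}
\newtheorem*{NMT}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Kth}{K_\theta}
\newcommand{\X}{\mathcal X}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Singular values of truncated Hankel operators]{Singular values and Schatten classes of truncated Toeplitz and Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a theorem of Adamyan--Arov--Krein type for the model space of a one-component inner function $\theta$. Up to an operator of rank at most $c_\theta n$, every bounded truncated Hankel operator $\Gamma$ has a symbol bounded by $c_\theta s_n(\Gamma)$, which can be chosen continuous if $\Gamma$ is compact. For finite Hankel and Toeplitz matrices the constant is absolute, and the rank cannot be lowered to $n+o(n)$. We deduce a description of the truncated Hankel operators in $S^p$ for all $0<p<\infty$. This settles a conjecture of Bessonov: three of its conditions need correction, and we prove the corrected versions.
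\end{abstract}

\maketitle

\section{Introduction}
Let $\theta$ be a nonconstant inner function in the unit disk $\D$. We regard $\Kth=H^2\ominus\theta H^2$ as a subspace of $L^2=L^2(\T,m)$, where $m$ is the normalized Lebesgue measure on the circle. For $\phi\in L^2$ and bounded $f\in\Kth$, let $A_\phi f$ and $\Gamma_\phi f$ be the orthogonal projections of $\phi f$ onto $\Kth$ and $\ov{z\Kth}$. This defines the truncated Toeplitz and the truncated Hankel operator with symbol $\phi$. Since $\Gamma_\phi=\bar\theta A_{\theta\phi}$, each result below applies to both classes. One has $\Gamma_\phi=0$ exactly when $\phi\in\ov{\theta^2H^2}+H^2$. For these facts see \cite{Bes15,Sar07}.

The function $\theta$ is one-component if $\{z\in\D:|\theta(z)|<\eps\}$ is connected for some $\eps\in(0,1)$. By a theorem of A.~B.~Aleksandrov \cite[Theorem 1.2]{Al}, this is equivalent to
\[
M_\theta=\sup_{\lambda\in\D}\frac{\|k_\lambda\|_\infty}{\|k_\lambda\|_2^2}<\infty,
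\qquad k_\lambda=\frac{1-\ov{\theta(\lambda)}\theta}{1-\bar\lambda z}.
\]

\subsection*{Approximation by operators of finite rank}
For one-component $\theta$, every bounded truncated Hankel operator has a bounded symbol (A.~Baranov, R.~Bessonov and V.~Kapustin \cite[Corollary 2.5]{BBK}). Every compact one has a continuous symbol of comparable norm (Bessonov \cite[Theorem 2]{Bes15}). These two properties of $\theta$ are equivalent (R.~O'Loughlin \cite{OL}), and S.~Looi \cite{Looi} and P.~Ma \cite{Ma} recently showed that they fail for all other inner functions. Thus the range of validity of the Nehari and Hartman theorems is known.

For the classical Hankel operators $H_\phi\colon H^2\to\ov{zH^2}$ much more is true. Put $s_n(T)=\inf\{\|T-R\|:\rank R\le n\}$. The Adamyan--Arov--Krein theorem \cite{AAK} provides $\psi$ with $\rank(H_\phi-H_\psi)\le n$ and $\|\psi\|_\infty=s_n(H_\phi)$. Our first result is a truncated analogue. Its case $n=0$ consists of the theorems from \cite{BBK,Bes15} just quoted.

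\begin{Thm}\label{t1}
Let $\theta$ be a one-component inner function, let $\Gamma$ be a bounded truncated Hankel operator on $\Kth$, and let $n\ge0$ be an integer. There is $\psi\in L^\infty$ such that
\[
\rank(\Gamma-\Gamma_\psi)\le c_\theta\,n,\qquad \|\psi\|_\infty\le c_\theta\,s_n(\Gamma).
\]
If $\Gamma$ is compact, $\psi$ can be chosen continuous. The constant $c_\theta$ depends only on an upper bound for $M_\theta$.
\end{Thm}

Since $M_\theta\le2$ for $\theta=z^N$, we obtain a statement about matrices.

\begin{Cor}
There is an absolute constant $c$ with the following property. For every square complex Toeplitz (Hankel) matrix $T$ and every $n$ there is a Toeplitz (Hankel) matrix $R$ of rank at most $cn$ such that
\[
|\!|\!|T-R|\!|\!|\le c\min_{\rank X\le n}|\!|\!|T-X|\!|\!|
\]
for all unitarily invariant norms.
\end{Cor}

The closest earlier result known to us is due to M.~Kapralov, H.~Lawrence, M.~Makarov, C.~Musco and K.~Sheth \cite{KLMMS}. It concerns positive semidefinite Toeplitz matrices, and has logarithmic factors in the rank and an additive error term; on the other hand, in the Frobenius norm its multiplicative constant is $1+\eps$. We show in Section~\ref{s4} that an excess of rank proportional to $n$ is unavoidable.

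\subsection*{Schatten classes}
The class $S^p$ consists of the operators with $\{s_n\}\in\ell^p$. Let $B_p=B^{1/p}_{p,p}(\T)$ be the Besov space. The standard symbol of $\Gamma_\phi$ is the orthogonal projection of $\phi$ onto $\ov{K_{\theta^2}\cap zH^2}$. For $|\alpha|=1$ let $\nu_\alpha$ be the Clark measure of $\theta^2$ whose Poisson integral is $\operatorname{Re}\frac{\alpha^2+\theta^2}{\alpha^2-\theta^2}$. Taking boundary values maps $K_{\theta^2}$ unitarily onto $L^2(\nu_\alpha)$, and the traces of standard symbols are exactly the functions of mean zero; see \cite{Clark} and \cite[Section 4.1]{Bes15}. Let $r$ be the integer part of $1/p$. For an arc $E$ put
\[
\osc(\phi,E)=\min_{\deg q\le r}\frac1{\nu_\alpha(E)}\int_E|\phi-q|\,d\nu_\alpha,
\]
where $q$ is a polynomial, and $\osc(\phi,E)=0$ if $\nu_\alpha(E)=0$. We write $|E|=m(E)$, and $tE$ is the concentric arc of length $\min(1,t|E|)$.

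\begin{Thm}\label{t2}
Let $\theta$ be a one-component inner function, $0<p<\infty$, $|\alpha|=1$, and let $\phi$ be a standard symbol. The following are equivalent:
\begin{itemize}
\item[(a)] $\Gamma_\phi\in S^p$;
\item[(b)] $\phi\in B_p+\bar\theta^2B_p+\ov{\theta^2H^2}+H^2$;
\item[(c)] $\sum_I\osc(\phi,3I)^p<\infty$, where $I$ runs over the dyadic arcs of $\T$.
\end{itemize}
If $p\le1$, they are also equivalent to
\begin{itemize}
\item[(d)] $\Gamma_\phi=\sum a_l\Gamma_l$, where $\{a_l\}\in\ell^p$ and the $\Gamma_l$ are truncated Hankel operators of rank one and norm one.
\end{itemize}
\end{Thm}

A description of this kind was conjectured in \cite[Section 4.3]{Bes15}. There the summand $\bar\theta^2B_p$ is absent, the arcs are not enlarged, and (d) is proposed for all $p$. Section~\ref{s4} gives a counterexample to each of these three versions. For the Paley--Wiener space, the classes $S^p$ were described by R.~Rochberg \cite{Roch87}, V.~Peller \cite{Pe88} and Bessonov \cite{Bes18}. For general $\theta$, P.~Lopatto and Rochberg \cite{LR} treated special classes of symbols, including analytic ones.

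The hypothesis on $\theta$ cannot be weakened in either theorem. If $\theta$ is not one-component, Looi \cite{Looi} constructs operators with arbitrarily fast decay of singular values and without bounded symbols. For them Theorem~\ref{t1} fails with $n=0$, and (a)$\Rightarrow$(b) fails for every $p$, since (b) gives a bounded symbol by Nehari's theorem.

\section{Proof of Theorem \ref{t1}}\label{s2}
We first find a polynomial of degree at most $n$ such that the form of $\Gamma$ is small on its multiples. Then we prove a weak factorization theorem that preserves divisibility by this polynomial. In this section $\theta$ is one-component. The constants $C$ and those hidden in $\lesssim$ and $\asymp$ depend only on a bound for $M_\theta$.

Put $\tilde f=\bar z\theta\bar f$ for $f\in\Kth$. Let $\X=H^1\cap\bar z^2\theta^2\ov{H^1}$ and put $F^\#=\bar z^2\theta^2\bar F$ for $F\in\X$. If $f,g\in\Kth$, then $fg\in\X$ and $(fg)^\#=\tilde f\tilde g$. The functional $\Lambda_\phi(F)=\int\phi Fz\,dm$ satisfies
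\begin{equation}\label{forms}
\Lambda_\phi(fg)=(\Gamma_\phi f,\ov{zg}),\quad
\Lambda_\phi(f\tilde g)=(A_{\theta\phi}f,g),\quad
\Lambda_{\ov{\theta^2\phi}}(F)=\ov{\Lambda_\phi(F^\#)}.
\end{equation}

Let $\Omega=\{z\in\D:|\theta(z)|\le1/2\}$. The set $\Sigma=\ov\Omega\cap\T$ is the boundary spectrum of $\theta$. With $w^*=1/\bar w$, the functions $\theta$, $f\in\Kth$ and $F\in\X$ continue analytically across $\T\setminus\Sigma$ by
\begin{equation}\label{refl}
\theta(w)=\frac1{\,\ov{\theta(w^*)}\,},\quad
f(w)=\frac{\theta(w)}w\,\ov{\tilde f(w^*)},\quad
F(w)=\frac{\theta(w)^2}{w^2}\,\ov{F^\#(w^*)}.
\end{equation}
Note that $|w^*-z|\le|w-z|$ if $|z|\le1\le|w|$. Hence a disk centred in $\ov\D$ contains the reflection of its part outside $\D$.

Let $k(w)=\sup\{|f(w)|^2:f\in\Kth,\ \|f\|\le1\}$. Thus $k=\frac{1-|\theta|^2}{1-|w|^2}$ in $\D$ and $k=|\theta'|$ on $\T\setminus\Sigma$. The function
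\[
d(z)=1-|z|+\dist(z,\Omega),\qquad z\in\ov\D,
\]
is $2$-Lipschitz and vanishes exactly on $\Sigma$. Let $D(z)$ be the open disk with centre $z$ and radius $d(z)/1000$. The next estimates are standard, cf.\ \cite{Al}.

\begin{Lem}\label{geo}
Let $z\in\ov\D\setminus\Sigma$. In $10D(z)$ the function $\theta$ is analytic, $|\theta|\le2$, and $k\asymp1/d(z)$. If this disk meets $\T$, then also $|\theta|\ge1/2$ in it.
\end{Lem}
\begin{proof}
For $z\in\D$ and $w\in\Omega$ we have $M_\theta k(z)\ge|k_z(w)|\ge1/(2|1-\bar zw|)$. Hence $k\ge1/(4M_\theta d)$. If $1-|z|\ge d(z)/100$, the bound $k(z)\lesssim1/d(z)$ is trivial. Otherwise the disk $B$ with centre $z$ and radius $d(z)/2$ misses $\ov\Omega$. By \eqref{refl}, $1/2\le|\theta|\le2$ in $B$, so $|\theta'|\lesssim1/d(z)$ in $\frac12B$, and again $k(z)\lesssim1/d(z)$. Thus $k\asymp1/d$ on $\ov\D\setminus\Sigma$. The rest follows from \eqref{refl} and the Lipschitz property of $d$.
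\end{proof}

Fix a maximal set of points $z_j\in\ov\D\setminus\Sigma$ for which the disks $\frac1{10}D(z_j)$ are disjoint. Put $D_j=D(z_j)$ and $d_j=d(z_j)$. The disks $\frac14D_j$ cover $\ov\D\setminus\Sigma$. Write $i\sim j$ if $3D_i$ meets $3D_j$. In this case $1/2\le d_i/d_j\le2$, and each $j$ has a bounded number of such neighbours.

Call a nonzero polynomial $P$ \emph{admissible} if its zeros lie in $\ov\D\setminus\Sigma$. The closed subspace
\[
V_P=\{f\in\Kth:\ f,\tilde f\in PH^2\}
\]
then has codimension at most $2\deg P$. We write $P^*(z)=z^{\deg P}\ov{P(z^*)}$.

The first step uses the following classical result, see \cite{IKL}.

\begin{NMT}[L.~S.~Pontryagin, I.~S.~Iokhvidov, M.~G.~Krein]
Let $[x,y]=(Gx,y)$, where $G$ is a bounded invertible selfadjoint operator whose negative spectral subspace has dimension $n'<\infty$. Every bounded invertible operator preserving $[\cdot,\cdot]$ has an invariant subspace of dimension $n'$ on which $[x,x]\le0$.
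\end{NMT}

The polynomial in the next lemma is a definitizing polynomial in the sense of Iokhvidov and Krein. For the use of such invariant subspaces in the Adamyan--Arov--Krein theory, see S.~Treil and A.~Volberg \cite{TV}.

\begin{Lem}\label{pont}
Let $A$ be a truncated Toeplitz operator with a bounded symbol, and let $s>s_n(A)$. There is an admissible polynomial $P$ with $\deg P\le n$ such that $|(Af,g)|\le s\|f\|\|g\|$ for all $f,g\in\Kth\cap PH^2$.
\end{Lem}
\begin{proof}
On $\mathcal H=\Kth\oplus\Kth$ consider the form
\[
[x,x]=s\|f\|^2+s\|g\|^2+2\operatorname{Re}(Af,g),\qquad x=f\oplus g.
\]
Let $\mathcal D=\{f\in\Kth:zf\in\Kth\}$. Both $\mathcal D$ and $z\mathcal D$ have codimension one in $\Kth$. Decreasing $s$ slightly, we may assume that the Gram operators of the form on $\mathcal H$ and on $\mathcal D\oplus\mathcal D$ are invertible. The form has $n'\le n$ negative squares. Multiplication by $z$ preserves it on $\mathcal D\oplus\mathcal D$. Therefore the $[\cdot,\cdot]$-orthogonal complements of $\mathcal D\oplus\mathcal D$ and $z\mathcal D\oplus z\mathcal D$ are nondegenerate planes of the same signature. So multiplication by $z$ extends to an invertible operator $U$ on $\mathcal H$ preserving the form.

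Take the invariant subspace given by the theorem above. Its $[\cdot,\cdot]$-orthogonal complement $\mathcal L$ is $U$-invariant and has codimension $n'$. The form is nonnegative on $\mathcal L$, since there is no nonpositive subspace of dimension $n'+1$. Let $P$ be the characteristic polynomial of $U$ on $\mathcal H/\mathcal L$. Then $[P(U)x,P(U)x]\ge0$ for all $x$. This quantity depends only on $|P|$ on $\T$, so we may reflect zeros and assume that they all lie in $\ov\D$.

Let $f,g\in\Kth\cap PH^2$. For $0\le i\le n'$ the function $z^if/P$ lies in $\Kth$, because $\bar z\theta\,\ov{z^if/P}=z^{n'-i}\tilde f/P^*$ and $P^*$ is outer. The same holds for $g$. Hence $f\oplus g=P(U)(f/P\oplus g/P)$, and the form is nonnegative at $f\oplus g$. Rescaling $f$ and $g$ gives the required estimate.

It remains to discard the zeros on $\Sigma$. Let $\zeta\in\Sigma$, $f\in\Kth$, $\lambda=t\zeta$, and put $f_\lambda=f-f(\lambda)k_\lambda/k(\lambda)$. Since $d(\lambda)\le2(1-t)$,
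\[
\|f-f_\lambda\|^2\lesssim(1-t)|f(t\zeta)|^2\to0,\qquad t\to1.
\]
Thus the functions $\frac{z-\zeta}{z-\lambda}f_\lambda$ tend to $f$, and $(z-\zeta)\mathcal D$ is dense in $\Kth$. Recall that a dense linear set meets a closed subspace of finite codimension in a dense subset of that subspace. So if a linear set $\mathcal E$ is dense in $\Kth$, then so is $(z-\zeta)(\mathcal E\cap\mathcal D)$. Write $P=P_1P_2$, where $P_1$ is admissible and the zeros of $P_2$ lie in $\Sigma$. By induction, $\Kth\cap P_2H^2$ is dense in $\Kth$. Therefore $\Kth\cap PH^2$ is dense in $\Kth\cap P_1H^2$, and we can replace $P$ by $P_1$.
\end{proof}

Let $V$ be a closed subspace of $\Kth$ invariant under $f\mapsto\tilde f$. Put
\[
k_V(w)=\sup\{|g(w)|^2:g\in V,\ \|g\|\le1\},\qquad \kappa=k_V/k.
\]
By \eqref{refl}, $k_V(w)=|\theta(w)/w|^2k_V(w^*)$ and $\kappa(w)=\kappa(w^*)$. Call $j$ \emph{bad} for $V$ if $\kappa<1/2$ somewhere in $\ov{D_j}$, and \emph{good} otherwise. If $V\ne\{0\}$, let $\omega=\Delta\log k_V$ be the Riesz measure of the subharmonic function $\log k_V$, and put $\omega_j=\omega(D_j)$.

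\begin{Lem}\label{bad}
Let $V$ have codimension $n$. The number of bad indices is at most $Cn$. If $V\ne\{0\}$, then $\omega_j\lesssim1$ for good $j$, and $\sum_{j\ \mathrm{bad}}\omega_j\lesssim n$.
\end{Lem}
\begin{proof}
The function $e=k-k_V$ equals $\sum_{i=1}^n|e_i|^2$, where $\{e_i\}$ is an orthonormal basis of $\Kth\ominus V$. So $e=\sum\pi_{ab}z^a\bar z^b$, where $(\pi_{ab})$ is an orthogonal projection of rank $n$. Let $dA$ be the area measure. Hilbert's inequality, applied on each diagonal of this matrix, gives
\[
\int_\D e^2\,dA=\pi\sum_{a-b=a'-b'}\frac{\pi_{ab}\ov{\pi_{a'b'}}}{a+b'+1}\le\pi^2\sum|\pi_{ab}|^2=\pi^2n.
\]
If $j$ is bad, then $e\gtrsim1/d_j$ at a point of $\ov{D_j}$. By subharmonicity and reflection, $\int_{2D_j\cap\D}e^2\,dA\gtrsim1$. The disks $2D_j$ have bounded overlap, and the first claim follows.

Choose smooth functions $0\le\chi_j\le1$ supported in $2D_j$, equal to $1$ on $D_j$, with $|\nabla^l\chi_j|\lesssim d_j^{-l}$ for $l=1,2$. Put
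\begin{equation}\label{chi}
\chi(w)=1-\prod_{j\ \mathrm{bad}}(1-\chi_j(w))(1-\chi_j(w^*)).
\end{equation}
In $\ov\D$ this function is supported in the bad disks $2D_j$ and satisfies $|\nabla^l\chi|\lesssim d^{-l}$. It equals $1$ near every point where $\kappa<1/2$.

By the Cauchy estimates, $\Delta k_V\le\Delta k\lesssim d_j^{-3}$ in $2D_j$. Hence $\Delta\log k\lesssim d_j^{-2}$ there, and $\omega_j\lesssim1$ for good $j$. Extend $\kappa$ and the measures $\omega$ and $\omega^0=\Delta\log k$ by reflection to the Riemann sphere without $\Sigma$. Then $\Delta\log\kappa=\omega-\omega^0$. Testing this identity on the symmetric function $\chi$, we get
\[
\sum_{j\ \mathrm{bad}}\omega_j\lesssim\int\chi\,d\omega
=2\int_\D(\chi\,\Delta\log k+\log\kappa\,\Delta\chi)\,dA\lesssim n. \qedhere
\]
\end{proof}

\begin{Lem}\label{loc}
Let $P$ be admissible and $V=V_P\ne\{0\}$. For every $j$ there is $g_j\in V$ with $\|g_j\|=1$ such that
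\[
\sup_{\frac14D_j}\Bigl|\frac F{g_j^2}\Bigr|\le e^{C(1+\omega_j)}\,4^{-N}\sup_{\partial D_j}\frac{|F|}{k_V}<\infty
\]
whenever $N\ge0$ and $F=F^\#\in\X\cap P^2(z-z_j)^NH^1$. The quotients are extended by continuity.
\end{Lem}
\begin{proof}
Write $D=D_j$. Put $\hat P=P\prod(1-\bar\lambda z)$, where $\lambda$ runs over the zeros of $P$ in $\D$. By \eqref{refl}, the functions $F/\hat P^2$ and $g/\hat P$, $g\in V$, are analytic in $3D$. If $g/\hat P$ vanishes at $w\in3D$, then $g/(z-w)\in V$. Indeed, its conjugate is $z\tilde g/(1-\bar wz)$, and for $|w|\ge1$ the order of $\tilde g$ at $w^*$ equals that of $g$ at $w$. Consequently $g\cdot\frac{z-a}{z-w}\in V$ for every $a$. In particular, the functions $g/\hat P$ have no common zero in $3D$. So $v=\log(k_V/|\hat P|^2)$ is smooth there, and $0\le\Delta v\le\omega$.

Let $H$ be analytic and zero-free in $D$, with $\log|H|^2$ equal to the harmonic extension of $v|_{\partial D}$. Then $|g/(\hat PH)|\le\|g\|$ in $D$ for $g\in V$. The difference $\log|H|^2-v$ is the Green potential of a measure of mass at most $\omega_j$, so its mean over $\frac14D$ is at most $C\omega_j$. Hence there are $w_0\in\frac14D$ and a unit vector $g\in V$ such that $|g/(\hat PH)|\ge e^{-C\omega_j}$ at $w_0$. By the Schwarz--Pick lemma, $g/\hat P$ has $l\lesssim\omega_j$ zeros $w_1,\dots,w_l$ in $\frac12D$. Fix $a\in\partial D$ and put
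\[
g^\circ=g\prod_{i=1}^l\frac{z-a}{z-w_i}\in V.
\]
Outside $\frac34D$ we have $|g^\circ|\le C^l|g|$. By the maximum principle, $|g^\circ|\lesssim C^ld_j^{-1/2}$ in $\frac34D$, and $|g^\circ/(\hat PH)|\le C^l$ in $D$. In particular, $\|g^\circ\|\lesssim C^l$.

The function $g^\circ/(\hat PH)$ has no zeros in $\frac12D$, and its modulus at $w_0$ is at least $e^{-C\omega_j}$. Harnack's inequality now shows that $g_j=g^\circ/\|g^\circ\|$ satisfies $|g_j|\ge e^{-C(1+\omega_j)}|\hat PH|$ in $\frac14D$. Finally, $F/(\hat PH)^2$ has modulus $|F|/k_V$ on $\partial D$ and a zero of order at least $N$ at $z_j$. It remains to apply the Schwarz lemma.
\end{proof}

The next lemma is the main step. Its last paragraph adapts a factorization argument of K.~Dyakonov, used also in \cite[Proposition 4.1]{BBK}.

\begin{Lem}\label{fact}
Let $P$ be admissible and $V_P\ne\{0\}$. There is an admissible polynomial $Q$ with $\deg Q\lesssim\deg P$ such that every $F=F^\#\in\X\cap QH^1$ can be written as
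\[
F=f_+\tilde f_+-f_-\tilde f_-,\qquad f_\pm\in\Kth\cap PH^2,\quad \|f_+\|^2+\|f_-\|^2\lesssim\|F\|_1.
\]
\end{Lem}
\begin{proof}
Put $V=V_P$. For each bad $j$ choose $N_j\lesssim1+\omega_j$ so that the factor $e^{C(1+\omega_j)}4^{-N_j}$ in Lemma~\ref{loc} is at most $2^{-9}$. Let
\[
Q=P^2\prod_{j\ \mathrm{bad}}(z-z_j)^{N_j}.
\]
By Lemma~\ref{bad}, $\deg Q\lesssim\deg P$.

Given $F$, put $a_j=\sup_{\frac14D_j}|F/g_j^2|$. The function $|F|/k_V$ is invariant under reflection and is at most $a_i$ on $\frac14D_i$. If $w\in\partial D_j$, then $w$ or $w^*$ lies in $\frac14D_i$ for some $i\sim j$. So Lemma~\ref{loc} yields
\begin{equation}\label{chain}
a_j\le2^{-9}\max_{i\sim j}a_i\quad(j\text{ bad}),\qquad
a_j\lesssim d_j\sup_{D_j}|F|\quad(j\text{ good}).
\end{equation}

Let $F^+$ be the radial maximal function of $F$, and let $W$ be the Hardy--Littlewood maximal function of $\sqrt{F^+}$. Then $\|W\|_2^2\lesssim\|F\|_1$. Denote by $\mathcal B$ the set of $i$ for which $\frac14D_i$ meets $\T$. Take $i\in\mathcal B$ with $a_i>0$. As long as the current index is bad, pass to a neighbour with the largest value of $a$. These values strictly increase and there are finitely many bad indices. So after $l\ge0$ steps we reach a good index $j$ with $a_i\le2^{-9l}a_j$.

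Let $\zeta\in D_i\cap\T$. We have $2^{-l}\le d_j/d_i\le2^l$, and $2D_j$ lies within distance $C2^ld_i$ of $\zeta$. By subharmonicity and reflection,
\[
\sup_{D_j}|F|^{1/2}\lesssim d_j^{-2}\int_{2D_j\cap\D}|F|^{1/2}\,dA
\lesssim d_j^{-2}(2^ld_i)^2W(\zeta)\le2^{4l}W(\zeta).
\]
Together with \eqref{chain} this gives $a_i\lesssim d_iW(\zeta)^2$. Since $m(D_i\cap\T)\asymp d_i$, we conclude that $\sum_{i\in\mathcal B}a_i\lesssim\|F\|_1$.

Almost everywhere on $\T$ outside $\Sigma$ we have $\sum_{i\in\mathcal B}a_i|g_i|^2\ge|F|$. Also $m(\Sigma)=0$, because Lemma~\ref{geo} gives
\begin{equation}\label{null}
1-|\theta(t\zeta)|^2\gtrsim1,\qquad\zeta\in\Sigma,\quad 0<t<1.
\end{equation}
Hence the functions
\[
G_\pm=\frac12\Bigl(\sum_{i\in\mathcal B}a_ig_i\tilde g_i\pm F\Bigr)
\]
satisfy $z\bar\theta G_\pm\ge0$ and $\|G_\pm\|_1\lesssim\|F\|_1$. They lie in the closed subspace $\X\cap P^2H^1$.

Let $G\ne0$ be one of them, and write $G=JO^2$ with $J$ inner and $O$ outer. The finite Blaschke product $b$ formed by the zeros of $P$ in $\D$ divides $J$. Put $f=bO$. Then $|f|^2=z\bar\theta G$, so $\bar z\theta\bar f=G/f=JO/b\in H^2$. Thus $f\in\Kth$ and $G=f\tilde f$. Moreover, $|f/P|^2=|G/P^2|\in L^1$ and $P/b$ is outer, so $f\in PH^2$.
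\end{proof}

\begin{Prop}\label{main}
Let $\Gamma$ be a bounded truncated Hankel operator and let $s>s_n(\Gamma)$. There are an admissible polynomial $Q$ with $\deg Q\lesssim n$ and a function $\psi$ with $\|\psi\|_\infty\lesssim s$ such that $\Gamma=\Gamma_\psi$ on $V_Q$.
\end{Prop}
\begin{proof}
By \cite[Corollary 2.5]{BBK}, $\Gamma=\Gamma_\phi$ for some $\phi\in L^\infty$. Let $P$ be given by Lemma~\ref{pont} for $A_{\theta\phi}$. If $V_P=\{0\}$, take $Q=P$ and $\psi=0$. Otherwise take $Q$ from Lemma~\ref{fact}, and put $\X_Q=\{F\in\X:F,F^\#\in QH^1\}$. By \eqref{forms} and the two lemmas, $|\Lambda_\phi(F)|\lesssim s\|F\|_1$ for $F=F^\#\in\X_Q$. Writing $F=\frac{F+F^\#}2+i\,\frac{F-F^\#}{2i}$, we extend this bound to all of $\X_Q$. The Hahn--Banach theorem gives $\psi$ with $\|\psi\|_\infty\lesssim s$ and $\Lambda_\psi=\Lambda_\phi$ on $\X_Q$. If $f\in V_Q$ and $g\in\Kth$, then $fg\in\X_Q$. Hence $\Gamma f=\Gamma_\psi f$.
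\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
If $s_n(\Gamma)=0$, take $\psi=0$. Otherwise apply Proposition~\ref{main} with $s=2s_n(\Gamma)$. The rank of $\Gamma-\Gamma_\psi$ is at most $2\deg Q$.

If $\Gamma$ is compact, so is $\Gamma_\psi$. By \cite[Theorem 2]{Bes15}, $\Gamma_\psi$ has a continuous symbol $\psi_0$. By \cite[Lemmas 3.2 and 3.4]{Bes15}, a continuous function has the same distance to the bounded symbols of the zero operator as to the continuous ones. For $\psi_0$ this distance is at most $\|\psi\|_\infty$. So $\Gamma_\psi$ has a continuous symbol of norm at most $2\|\psi\|_\infty$.
\end{proof}

\begin{proof}[Proof of the Corollary]
For $\theta=z^N$ we have $\|k_\lambda\|_\infty/\|k_\lambda\|_2^2=\frac{1+|\lambda|}{1+|\lambda|^N}\le2$. So Theorem~\ref{t1}, with $2n$ in place of $n$, gives a Toeplitz (Hankel) matrix $R$ with $\rank R\le Cn$ and $\|T-R\|\le Cs_{2n}(T)$, where $C$ is an absolute integer. Also $s_{l+Cn}(T-R)\le s_l(T)$ for all $l$. Therefore the sequence $\{s_l(T-R)\}$ is dominated by a sum of $C+2$ shifts of $C\cdot(s_n(T),s_{n+1}(T),\dots)$. The sequence in parentheses consists of the singular values of the error of the best approximation of rank $n$, and the claim follows.
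\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s3}
Constants may now depend also on $p$. Replacing $\theta$ by $\bar\alpha\theta$, we assume that $\alpha=1$ and write $\nu=\nu_1$. For a dyadic arc $J$ put $T(J)=\{t\zeta:\zeta\in J,\ |J|/2<1-t\le|J|\}$. We need two known results; see \cite[Chapter 6]{PeBook} and \cite{Roch85} for the first and \cite{Lue} for the second. Here $P_-$ is the orthogonal projection onto $\ov{zH^2}$.

\begin{NMT}[V.~Peller, S.~Semmes; R.~Coifman, R.~Rochberg]
Let $0<p<\infty$. Then $H_\psi\in S^p$ if and only if $P_-\psi\in B_p$. If $p\le1$, such an operator is a sum of rank-one Hankel operators whose norms form a sequence in $\ell^p$.
\end{NMT}

\begin{NMT}[D.~Luecking]
Let $\mu$ be a positive measure on $\D$ and $0<p<\infty$. If $\sum_J(\mu(T(J))/|J|)^p<\infty$, then the embedding $H^2\to L^2(\mu)$ is in $S^{2p}$.
\end{NMT}

The measure $\nu$ is carried by the points where $\theta^2$ has radial limit $1$, so $\nu(\Sigma)=0$ by \eqref{null}. Thus $\nu$ consists of atoms of mass $1/(2|\theta'(\xi)|)$ at the points of $Z=\{\xi\in\T\setminus\Sigma:\theta(\xi)^2=1\}$. Parts (i) and (ii) below are known, cf.\ \cite{BesD}.

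\begin{Lem}\label{grid}
Let $E$ be an arc.
\begin{itemize}
\item[(i)] $\nu\{\xi\}\asymp d(\xi)\lesssim|\xi-\xi'|$ for distinct $\xi,\xi'\in Z$, and $\nu(E)\lesssim|E|+\inf_Ed$.
\item[(ii)] If $E$ contains an atom, then $\nu(E)\gtrsim|E|$. If it contains two, then $\nu(E)\asymp|E|$ and $d\lesssim|E|$ on $E$.
\item[(iii)] For each polynomial $q$ of degree at most $r$ there is a polynomial $q^\circ$ such that $q^\circ=q$ on $Z\cap E$ and $|q^\circ|\lesssim|E|^{-1}\int_E|q|\,d\nu$ in the complex $|E|$-neighbourhood of $E$.
\end{itemize}
\end{Lem}
\begin{proof}
On $\T\setminus\Sigma$ the argument of $\theta^2$ increases with speed comparable to $1/d$. This gives (i). The speed is not integrable at the ends of the components of $\T\setminus\Sigma$, so $Z$ divides this set of full measure into gaps between neighbouring atoms. If $\xi$ is an endpoint of a gap $G$, then $1\gtrsim\int_Gdm/d\gtrsim\log(1+|G|/d(\xi))$. Hence $|G|\asymp\nu\{\xi\}$. If $E$ contains an atom, every gap meeting $E$ has an endpoint in $E$, and (ii) follows.

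For (iii) let $l=\min(r+1,\#(Z\cap E))\ge1$. It suffices to find $l$ subsets of $Z\cap E$ whose measures and mutual distances are $\gtrsim|E|$. Indeed, we then choose in each a point where $|q|$ is at most its mean, and let $q^\circ$ be the Lagrange interpolation polynomial of $q$ at these points. Cut $E$ into $2r+2$ equal arcs. If each contains an atom, take every second one. Otherwise a gap of length $\gtrsim|E|$ has an endpoint in $E$, and we take $l$ consecutive atoms of $E$ including this endpoint.
\end{proof}

For dyadic arcs $I,J$ put
\[
\gamma(I,J)=\frac{|I|\,|J|^{r+1}}{(|I|+|J|+\dist(I,J))^{r+2}}\log\Bigl(2+\frac{|J|}{|I|}\Bigr).
\]

\begin{Lem}\label{schur}
The map $\{a_I\}\mapsto\{\sum_I\gamma(I,J)a_I\}_J$ is bounded on $\ell^p$.
\end{Lem}
\begin{proof}
Consider the block $|I|=t$, $|J|=s$. By the Schur test for $p>1$ and the $p$-triangle inequality for $p\le1$, its norm is at most a constant times
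\[
\frac{ts^{r+1}}{(s+t)^{r+2}}\Bigl(\frac{s+t}s\Bigr)^{1/p}\Bigl(\frac{s+t}t\Bigr)^{\max(0,1-1/p)}\log\Bigl(2+\frac st\Bigr).
\]
Since $r+1>1/p$, this is $\lesssim\min(s/t,t/s)^\delta$ for some $\delta>0$. Sum over the values of $s/t$.
\end{proof}

We say that a pair of finite complex measures $\mu,\mu'$ on $\ov\D\setminus\Sigma$ \emph{represents} $\Gamma_\phi$ if
\[
\Lambda_\phi(F)=\int F\,d\mu+\ov{\int F^\#\,d\mu'}\qquad\text{for all bounded }F\in\X.
\]
For such $F$ we have $zF\in K_{\theta^2}\cap zH^2$, so the left side does not depend on the choice of the symbol. For $\xi\in Z$ put
\[
\mathcal C\mu(\xi)=\int\frac{1-\theta(w)^2}{\xi-w}\,d\mu(w).
\]
The integrand is a bounded function of $w$.

\begin{Lem}\label{trace}
If $\phi$ is a standard symbol and $\mu,\mu'$ represent $\Gamma_\phi$, then $\phi-\mathcal C\mu-\ov{\mathcal C\mu'}$ is constant on $Z$.
\end{Lem}
\begin{proof}
For distinct $\xi,\eta\in Z$ let $F=\frac{1-\theta^2}{(z-\xi)(z-\eta)}$. It is bounded and $F^\#=-\xi\eta F$, so $F\in\X$. By Clark's theorem, $\Lambda_\phi(F)=\int\phi Fz\,d\nu$. The function $F$ vanishes on $Z\setminus\{\xi,\eta\}$, and the value of $\frac{1-\theta^2}{z-\xi}$ at $\xi$ is $-\bar\xi/\nu\{\xi\}$. Hence $(\eta-\xi)\Lambda_\phi(F)=\phi(\xi)-\phi(\eta)$. By partial fractions,
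\[
(\eta-\xi)\int F\,d\mu=\mathcal C\mu(\xi)-\mathcal C\mu(\eta),\quad
(\eta-\xi)\ov{\int F^\#d\mu'}=\ov{\mathcal C\mu'(\xi)}-\ov{\mathcal C\mu'(\eta)}. \qedhere
\]
\end{proof}

As in rational approximation, we shall combine a direct theorem, here Proposition~\ref{main}, with an inequality of Bernstein type. The following lemma plays the role of the latter.

\begin{Lem}\label{bern}
Let $Q$ be admissible, let $\psi\in L^\infty$, and suppose that $\Gamma_\psi=0$ on $V_Q$. Then $\Gamma_\psi$ is represented by a pair $\sum_{j\in\mathcal S}\mu_j$, $\sum_{j\in\mathcal S}\mu_j'$, where $\#\mathcal S\lesssim\deg Q$, the measures $\mu_j,\mu_j'$ are carried by $2D_j\cap\ov\D$, and $\|\mu_j\|+\|\mu_j'\|\lesssim d_j\|\psi\|_\infty$.
\end{Lem}
\begin{proof}
Let $N=\deg Q$. If $\dim\Kth\le2N$, then Lemma~\ref{bad} with $V=\{0\}$ shows that there are at most $CN$ disks in all, and the pair $\psi z\,dm$, $0$ will do. So assume that $\dim\Kth>2N$, and put $V=V_Q$. Let $q_\pm$ be polynomials of degree $2N+1$ with simple zeros at points of $Z$ where $1\pm\theta=0$. The functions $g_\pm=(1\pm\theta)QQ^*/q_\pm$ lie in $QH^\infty$, and $\bar z\theta\bar g_\pm$ is a constant multiple of $g_\pm$. Thus
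\begin{equation}\label{bez}
g_\pm\in V,\qquad q_+g_++q_-g_-=2QQ^*.
\end{equation}

For $g\in V$ we have $\psi g=a_g+\ov{z\theta b_g}$, where $a_g,b_g\in H^2$ have norms at most $\|\psi\|_\infty\|g\|$. If also $f\in V$, then
\[
a_gf-a_fg=\bar z^2\bigl(\ov{b_f\tilde g}-\ov{b_g\tilde f}\bigr).
\]
The left side is in $H^1$ and the right side is in $\ov{zH^1}$, so both vanish. Hence the meromorphic functions $u=a_g/g$ and $v=b_g/\tilde g$ do not depend on $g\ne0$. We have $\psi=u+\ov{\theta^2v}$ on $\T$, and $QQ^*u$, $QQ^*v$ lie in $H^2$ by \eqref{bez}. Choosing $g$ optimally at a point $w\in\D$, we obtain
\begin{equation}\label{uv}
|u(w)|+|v(w)|\le2\|\psi\|_\infty\bigl((1-|w|^2)k_V(w)\bigr)^{-1/2}.
\end{equation}

Let $\mathcal S$ be the set of bad indices for $V$, and let $\chi$ be as in \eqref{chi}. Since $\chi=1$ near the zeros of $Q$, the function $(1-\chi)/(QQ^*)$ is smooth on $\ov\D$. Write $\psi=\chi\psi+(1-\chi)u+\ov{\theta^2(1-\chi)v}$. For bounded $F\in\X$, formula \eqref{forms} and Green's formula give
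\[
\Lambda_\psi(F)=\int_\T\chi\psi Fz\,dm-\frac1\pi\int_\D uF\,\bar\partial\chi\,dA-\ov{\frac1\pi\int_\D vF^\#\,\bar\partial\chi\,dA}.
\]
The three measures here are carried by the disks $2D_j$, $j\in\mathcal S$. Where $\bar\partial\chi\ne0$ we have $k_V\gtrsim1/d$. By \eqref{uv}, the two densities are at most $C\|\psi\|_\infty(d_j(1-|w|))^{-1/2}$ on $2D_j\cap\D$. So each of the measures has variation $\lesssim d_j\|\psi\|_\infty$ on $2D_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(a)$\Rightarrow$(c). Choose a decreasing sequence $\eps_l>s_{2^l-1}(\Gamma_\phi)$, $l\ge0$, with $\sum2^l\eps_l^p<\infty$. Proposition~\ref{main} with $n=2^l-1$ gives $\psi_l$ and $Q_l$. Here $\Gamma_{\psi_0}=\Gamma_\phi$, and $\psi_0=\sum_l(\psi_l-\psi_{l+1})$ in $L^\infty$. The operator with symbol $\psi_l-\psi_{l+1}$ vanishes on $V_{Q_lQ_{l+1}}$. Apply Lemma~\ref{bern} to it, obtaining a set $\mathcal S_l$ of at most $C2^l$ indices. Put $c_j=\sum_{l:\,j\in\mathcal S_l}\eps_l$. Group the indices by the first set $\mathcal S_l$ containing them. The discrete Hardy inequality gives
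\[
\sum_jc_j^p\lesssim\sum_l2^l\Bigl(\sum_{l'\ge l}\eps_{l'}\Bigr)^p\lesssim\sum_l2^l\eps_l^p<\infty.
\]
Assign to each $j$ a dyadic arc $I_j$ with $|I_j|\asymp d_j$ and $\dist(z_j,I_j)\lesssim d_j$. Each arc is used a bounded number of times. In particular, $\sum c_jd_j\log(2+1/d_j)<\infty$ by H\"older's inequality. Adding the measures over $l$ and using Lemma~\ref{trace}, we get
\[
\phi=\mathrm{const}+\sum_j\phi_j\quad\text{on }Z,\qquad\phi_j=\mathcal C\mu_j+\ov{\mathcal C\mu_j'},
\]
where $\mu_j,\mu_j'$ are carried by $2D_j\cap\ov\D$ and have variation $\lesssim c_jd_j$. Since $|\theta'|\lesssim1/d_j$ in $3D_j$, we have $|\phi_j(\xi)|\lesssim c_jd_j/(d_j+|\xi-z_j|)$ for all $\xi\in Z$. By Lemma~\ref{grid}(i), the series converges in $L^1(\nu)$.

In view of Lemma~\ref{schur}, it remains to prove that
\begin{equation}\label{oscj}
\osc(\phi_j,3J)\lesssim c_j\gamma(I_j,J).
\end{equation}
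We may assume that $3J$ contains two atoms. Put $\rho=d_j+|J|+\dist(z_j,J)$ and fix a small constant $\delta>0$. If $|J|\ge\delta\rho$, the pointwise bound for $\phi_j$ and Lemma~\ref{grid} give
\[
\frac1{\nu(3J)}\int_{3J}|\phi_j|\,d\nu\lesssim\frac{c_jd_j}{|J|}\log\Bigl(2+\frac{|J|}{d_j}\Bigr),
\]
which implies \eqref{oscj}. Let $|J|<\delta\rho$. If $3J$ met $3D_j$, we would have $|J|\lesssim\delta d_j$, while $d_j\lesssim|J|$ by Lemma~\ref{grid}(ii). For small $\delta$ this is impossible, and so $\dist(3J,2D_j)\gtrsim\rho$. The kernels $1/(\xi-w)$ and $\xi/(1-\bar w\xi)$ then extend $\phi_j$ analytically to a $c\rho$-neighbourhood of $3J$, with the bound $Cc_jd_j/\rho$. Taylor's formula gives $\osc(\phi_j,3J)\lesssim c_jd_j|J|^{r+1}/\rho^{r+2}$, and \eqref{oscj} follows.

\smallskip
(c)$\Rightarrow$(b). Let $q_I$ be a polynomial at which $\osc(\phi,3I)$ is attained. For each generation of dyadic arcs take a smooth partition of unity $\{\chi_I\}$ on $\T$, with $\chi_I$ supported in $\frac32I$ and with derivatives of order $l\le r+2$ bounded by $C|I|^{-l}$. Put $\Phi_t=\sum_{|I|=2^{-t}}\chi_Iq_I$. The atoms are isolated, so for each $\xi\in Z$ we have $\Phi_t(\xi)=\phi(\xi)$ for large $t$. Next,
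\[
\Phi_t-\Phi_{t-1}=\sum_{|I|=2^{-t}}\chi_I\sum_{I'}\chi_{I'}(q_I-q_{I'}),
\]
where $I'$ runs over the arcs of length $2|I|$ such that $\frac32I'$ meets $\frac32I$. For these arcs $\frac32I\subset3I\cap3I'$. Put $a_I=\osc(\phi,3I)+\sum_{I'}\osc(\phi,3I')$. A nonzero oscillation requires two atoms. So Lemma~\ref{grid}(ii) gives $\int_{\frac32I}|q_I-q_{I'}|\,d\nu\lesssim a_I|I|$, and $d\lesssim|I|$ on $I$ whenever $a_I\ne0$.

Replace $q_I-q_{I'}$ by the polynomial from Lemma~\ref{grid}(iii) for $E=\frac32I$; the values on $Z$ do not change. Taking $\Phi_0$ as the term with $I=\T$, we obtain
\[
\phi=\sum_Ia_Ib_I\quad\text{on }Z,\qquad\{a_I\}\in\ell^p.
\]
Here $b_I$ is supported in $\frac32I$, its derivatives of order $l\le r+2$ are $\lesssim|I|^{-l}$, and only arcs with $d\lesssim|I|$ on $I$ occur.

We now use almost analytic extensions, in the manner of E.~M.~Dyn'kin. Let $\beta$ be smooth, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Put
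\[
B_I(e^{ix-y})=\beta(y/|I|)\sum_{l=0}^{r+1}\frac{(iy)^l}{l!}\,\partial_x^l\,b_I(e^{ix}),\qquad
h_I=\frac{\bar\partial B_I}{\pi(1-\theta^2)}.
\]
Then $|\bar\partial B_I(w)|\lesssim(1-|w|)^{r+1}|I|^{-r-2}$. On the support of $B_I$ we have $|1-\theta^2|\ge1-|\theta|^2\gtrsim(1-|w|)/|I|$ by Lemma~\ref{geo}. Therefore $\int_\D|h_I|\,dA\lesssim|I|$ and
\begin{equation}\label{hI}
\frac1{|J|}\int_{T(J)}|h_I|\,dA\lesssim\gamma(I,J).
\end{equation}
By Green's formula, $\mathcal C(h_I\,dA)=P_-b_I$ on $Z$. Define $h_I'$ in the same way from $\bar b_I$, and put $h=\sum a_Ih_I$, $h'=\sum a_Ih_I'$. Since $b_I=\int b_I\,dm+P_-b_I+\ov{P_-\bar b_I}$ and $\sum a_I|I|<\infty$, we get
\[
\phi=\mathrm{const}+\mathcal C(h\,dA)+\ov{\mathcal C(h'\,dA)}\quad\text{on }Z.
\]

By \eqref{hI}, Lemma~\ref{schur} and Luecking's theorem, the embedding of $H^2$ into $L^2(|h|\,dA)$ is in $S^{2p}$. So the Hankel form $\int fgh\,dA$ on $H^2\times H^2$ defines an operator in $S^p$. Its antianalytic symbol $\psi$ lies in $B_p$, and $\Lambda_\psi(F)=\int Fh\,dA$ for $F\in H^2$. Define $\psi'\in B_p$ from $h'$ likewise. By \eqref{forms}, the pair $h\,dA$, $h'\,dA$ represents the operator with symbol $\psi+\ov{\theta^2\psi'}$. By Lemma~\ref{trace}, the standard symbol of this operator differs from $\phi$ on $Z$ by a constant. Both have mean zero, so they coincide. As $B_p$ is invariant under conjugation, (b) follows.

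\smallskip
(b)$\Rightarrow$(a). Write $\Gamma_\phi=\Gamma_\psi+\Gamma_{\ov{\theta^2\psi'}}$ with $\psi,\psi'\in B_p$. The operators $\Gamma_\psi$ and $\Gamma_{\psi'}$ are compressions of Hankel operators in $S^p$. By \eqref{forms}, $\Gamma_{\ov{\theta^2\psi'}}$ has the same singular values as $\Gamma_{\psi'}$. This proves (a).

For $p\le1$, the same argument applied to the rank-one decompositions of $H_\psi$ and $H_{\psi'}$ gives (d). Finally, (d) implies (a) by the $p$-triangle inequality.
\end{proof}

\section{Sharpness and counterexamples}\label{s4}

\subsection{The rank in Theorem \ref{t1}}
The exact analogue of the Adamyan--Arov--Krein theorem would have rank $n$. For Toeplitz matrices, even rank $n+o(n)$ is incompatible with an error of $O(s_n)$.

\begin{Prop}
For every $K$ there is $\delta>0$ with the following property. For arbitrarily large $n$ there is a Toeplitz matrix $T$ such that $\|T-R\|>Ks_n(T)$ for all Toeplitz matrices $R$ of rank at most $(1+\delta)n$.
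\end{Prop}
\begin{proof}
Let $N\ge4$ be even, $l\ge1$, $\theta=z^{Nl}$, $n=(N-2)l$ and $\delta=1/(2N^2)$. Put $P=1+z^2+\dots+z^{N-2}$. The vectors $e_i=z^iP(z^l)$, $0\le i<2l$, are orthogonal, and $\|e_i\|^2=N/2$. The projection $\Pi$ onto their span is a Toeplitz matrix: its entries are $2/N$ on the diagonals with numbers divisible by $2l$, and $0$ elsewhere. Let $Y=A_{z^l-\bar z^l}$. For $i<l$ we have $(Ye_i,e_{i+l})=1=-(Ye_{i+l},e_i)$, and all other products $(Ye_i,e_j)$ vanish. So $\|\Pi Y\Pi\|=2/N$.

Put $T=I-\Pi+\eps Y$, with $\eps>0$ small in terms of $N$. The Schur complement of the block of $T$ on $\ker\Pi$ is $\eps\Pi Y\Pi+O(\eps^2)$. Hence $s_n(T)\le3\eps/N$. Consider the functional
\[
\tau(X)=\sum_{i<l}\bigl((Xe_i,e_{i+l})-(Xe_{i+l},e_i)\bigr).
\]
We have $\tau(Y)=2l$ and $|\tau(X)|\le\frac N2\|\Pi X\Pi\|_{S^1}$. Moreover,
\[
|\tau(A_\psi)|\le l\|\psi\|_\infty\int|P|^2|1-z^2|\,dm\lesssim l\|\psi\|_\infty\log N.
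\]
By Theorem~\ref{t1} with $n=0$, it follows that $|\tau(X)|\lesssim l\|X\|\log N$ for all Toeplitz $X$.

Let $R$ be a Toeplitz matrix of rank at most $(1+\delta)n$, and suppose that $\|T-R\|\le\eps$. Then $R=I-\Pi+X$ with $\|X\|\le3\eps$. The Schur complement $\Pi X\Pi+O(\eps^2)$ has rank at most $\delta n\le l/(2N)$. So $|\tau(X)|\le\frac34\eps l+O(Nl\eps^2)\le\eps l$. Since $T-R=\eps Y-X$, we get $|\tau(T-R)|\ge\eps l$. Thus in all cases $\|T-R\|\gtrsim\eps/\log N$, and this exceeds $3K\eps/N$ for large $N$.
\end{proof}

\noindent{\bf Remark.} We do not know whether, for each fixed $\delta>0$, rank $(1+\delta)n$ suffices if the constant in the error is allowed to depend on $\delta$.

\subsection{The original form of the conjecture}
Conditions (1)--(3) of the conjecture in \cite[Section 4.3]{Bes15} are shown there to be reformulations of (a). The remaining ones are:
\begin{itemize}
\item[(4)] condition (d);
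\item[(5)] $\phi\in B_p+\ov{\theta^2H^2}+H^2$;
\item[(6)] the oscillations of $\phi$ of order $r$ with respect to $\nu_\alpha$, taken over the dyadic subarcs of the components of $\T\setminus\Sigma$, form a sequence in $\ell^p$.
\end{itemize}

\begin{Prop}
Let $\theta=\exp\frac{z+1}{z-1}$ and $\alpha=i$. Then \textup{(4)} does not imply \textup{(a)} for any $p>1$. For every $p>0$, \textup{(a)} does not imply \textup{(5)}, and \textup{(6)} does not imply \textup{(a)}.
\end{Prop}
\begin{proof}
The reproducing kernels at the points of $\T\setminus\{1\}$ where $\theta=1$ are mutually orthogonal. The projections $\Pi_l$ onto them are truncated Toeplitz operators \cite[Section 5]{Sar07}. The truncated Hankel operator $\bar\theta\sum_l\Pi_l/\log(l+2)$ belongs to no class $S^p$. Splitting its $l$th term into $2^l$ equal parts, we see that it satisfies (4) for all $p>1$.

Next, for $l\ge1$ put $N_l=2^{l^2}$ and choose $w_l\in(0,1)$ with $\theta(w_l)^{1/N_l}\le1/2$. Define $\phi\in L^\infty$ by
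\[
\bar\phi=\theta^2\sum_l2^{-l}\frac{1-w_l}{z-w_l},\quad\text{so that}\quad
\Lambda_\phi(F)=\sum_l2^{-l}(1-w_l)\ov{F^\#(w_l)}.
\]
The operator $\Gamma_\phi$ is a sum of rank-one operators of norms at most $2^{-l}$, so it lies in every $S^p$. Fix $l$, and write $N=N_l$ and $u=\theta^{1/N}$. Let $e$ be the normalized reproducing kernel of $K_u$ at $w_l$, and put $f=\bar zu\bar e\in K_u$. Then $u^{N-1}f$ is a bounded function in $\Kth$, and $F=(u^{N-1}f)^2$ satisfies $F^\#=e^2$. Since $e$ is real on $(0,1)$,
\[
\Lambda_\phi(F)\ge2^{-l}(1-w_l)e(w_l)^2\ge2^{-l-2}.
\]
If $\psi$ is any symbol of $\Gamma_\phi$, then $(H_\psi u^jf,\ov{zu^{2N-2-j}f})=\Lambda_\phi(F)$ for $0\le j\le2N-2$. The functions $u^jf$ are orthonormal. Hence $\|H_\psi\|_{S^p}^p\ge N_l2^{-(l+2)p}$ for all $l$ and all $p\ge1$. So $H_\psi$ belongs to no class $S^p$, and (5) fails for all $p$.

Finally, $\nu_i$ is symmetric under complex conjugation and has no atoms at $\pm1$. The function $\operatorname{sign}\operatorname{Im}\xi$ has mean zero, so it is the trace of a standard symbol $\phi$. It is constant $\nu_i$-almost everywhere on each proper dyadic subarc of $\T\setminus\{1\}$, and (6) holds for all $p$. But its mean oscillation equals $1$ on every arc centred at $1$. By \cite[Section 4.2]{Bes15}, the standard symbol of a compact operator has vanishing mean oscillation with respect to $\nu_i$. Thus $\Gamma_\phi$ is not even compact.
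\end{proof}

\end{document}
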